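\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\TC}{\mathsf{TC}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sym}{\mathfrak{S}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[TC of unordered configuration spaces: an elementary proof]{Topological complexity of unordered configuration spaces of surfaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bianchi and Recio-Mitter computed the topological complexity of the unordered configuration spaces of all punctured surfaces other than the disc and the M\"obius band, and gave close bounds for the M\"obius band and for closed aspherical surfaces. We give a short, self-contained proof of their theorem which uses neither asphericity nor any result on braid groups. The lower bounds come from lifting homotopies and taking one cup product on a torus. The upper bounds come from counting the vertical lines occupied by a configuration. On the annulus, a single linear interpolation gives an optimal motion planner.
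\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Farber's topological complexity $\TC(X)$ measures how many continuous rules are needed to assign to every pair of points of $X$ a path joining them \cite{Far03} (see Section~\ref{sec:tc}). For $n$ robots which share a surface $\Sf$ and must not collide, the relevant space is the \emph{ordered configuration space}
\[
F(\Sf,n)=\{(x_1,\dots,x_n)\in\Sf^n \mid x_i\neq x_j\text{ for }i\neq j\}.
\]
If the robots are interchangeable, it is the \emph{unordered configuration space} $C(\Sf,n)=F(\Sf,n)/\sym_n$ of $n$-element subsets of $\Sf$.

The ordered case was treated with cup products of zero-divisors, by Farber and Yuzvinsky for the plane \cite{FY} and by Cohen and Farber for orientable surfaces \cite{CF}. The unordered case was taken up by Bianchi and Recio-Mitter \cite{BRM}. Their main theorem covers every aspherical surface except the disc, which was settled later by Bianchi \cite{Bia} and is not considered here.

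In this paper we give a new proof of that theorem. It is the combination of Theorems \ref{thm:lowergeneral}, \ref{thm:lowerannulus}, \ref{thm:uppergeneral} and \ref{thm:upperannulus} below.

\begin{thm}[{Bianchi--Recio-Mitter \cite[Theorem 1.1]{BRM}}]\label{thm:main}
Let $n\geq1$.
\begin{itemize}
\item For every punctured surface $\Sf$ other than the disc, the annulus and the M\"obius band,
\[\TC(C(\Sf,n))=2n.\]
\item For every closed surface $\Sf$ other than the sphere and the projective plane,
\[2n\le\TC(C(\Sf,n))\le2n+2.\]
\item For the annulus $\A$,
\[\TC(C(\A,n))=2n-1.\]
\item For the M\"obius band $\M$,
\[2n-1\le\TC(C(\M,n))\le2n.\]
\end{itemize}
\end{thm}

The proof in \cite{BRM} first uses the Fadell--Neuwirth fibrations to pass to surface braid groups. Its lower bounds rest on a theorem of Grant, Lupton and Oprea \cite{GLO} and on an injectivity theorem for braid groups of subsurfaces \cite{PR}, for which \cite{BRM} supplies a detailed proof. Its general upper bounds use the cohomological dimension of braid groups and the Eilenberg--Ganea theorem. For the annulus it constructs an iterative algorithm and proves that the algorithm terminates.

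None of these steps is needed here. We use the classification of surfaces, covering spaces, the cohomology ring of a torus, and the fact that a manifold is a Euclidean neighbourhood retract. For the lower bounds, we observe that a homotopy of unordered configurations can be followed one strand at a time. For the upper bounds we count occupied lines. On the annulus we then sort both configurations in the universal cover and move each point along a straight segment.

\begin{rem}
Several ingredients are taken from earlier work. The tori of parallel curves, the comparison of their strands in homology, the use of braids in a disc for the bound $2n-1$, and the decomposition in Section~\ref{sec:decannulus} all come from \cite{BRM}. For aspherical spaces Lemma~\ref{lem:tori} is the free abelian case of \cite[Theorem 1.1]{GLO}; see also Knudsen's account of pairs of tori in \cite[Section 2]{Knu}. The remark on loops which proves it is the one behind \cite{GLO} and \cite{FGLO}. Lemma~\ref{lem:levels} is a form of a criterion of Farber \cite{Far06}. The cells in Section~\ref{sec:cells} go back to Fox and Neuwirth \cite{FoN}; for a version on orientable surfaces see \cite[Section 4]{BS}. We prove what we use of all this. Our contribution is the direct route from these ideas to Theorem~\ref{thm:main}, together with the motion planner of Section~\ref{sec:planannulus}.
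\end{rem}

\section{Topological complexity}\label{sec:tc}

In this section we recall the definition and prove one criterion for lower bounds and one for upper bounds. Write $I=[0,1]$ and $T^m=(S^1)^m$, where $S^1\subset\C$ is the unit circle and $T^0$ is a point. Loops are maps from $S^1$, and homotopies of loops are free.

\begin{defn}
Let $X$ be path-connected. A \emph{motion planner} on a subset $E\subseteq X\times X$ is a continuous map $s\colon E\to X^I$ such that $s(x,y)$ is a path from $x$ to $y$. The \emph{topological complexity} $\TC(X)$ is the least $k$ for which $X\times X$ is a union of $k+1$ open sets admitting motion planners.
\end{defn}

\begin{lem}\label{lem:tori}
Let $f\colon T^a\to X$ and $g\colon T^b\to X$ be continuous. Suppose that for loops $u$ in $T^a$ and $v$ in $T^b$, the loops $f\circ u$ and $g\circ v$ are homotopic only if $u$ and $v$ are both null-homotopic. Then $\TC(X)\ge a+b$.
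\end{lem}

\begin{proof}
Put $m=a+b$ and suppose that $X\times X$ is covered by open sets $U_1,\dots,U_m$ with motion planners. The open sets $V_i=(f\times g)^{-1}(U_i)$ cover $T^m$. If $(u,v)$ is a loop in $V_i$, the motion planner on $U_i$ provides a homotopy from $f\circ u$ to $g\circ v$. So every loop in $V_i$ is null-homotopic in $T^m$.

Hence the $i$th coordinate class $\xi_i\in H^1(T^m;\Z)$ vanishes on $V_i$ and lifts to $H^1(T^m,V_i;\Z)$. The product $\xi_1\cdots\xi_m$ then lifts to $H^m(T^m,V_1\cup\dots\cup V_m;\Z)=0$. This is impossible, as the product generates $H^m(T^m;\Z)$.
\end{proof}

\begin{lem}\label{lem:levels}
Let $X$ be a connected smooth manifold and let $D\colon X\times X\to\Z$ be a lower semicontinuous function with at most $k+1$ values. If every level set of $D$ admits a motion planner, then $\TC(X)\le k$.
\end{lem}

\begin{proof}
The level set $E=\{D=j\}$ is closed in the open set $W=\{D\ge j\}$. A motion planner on $E$ and the two projections $W\to X$ define a map to $X$ from the closed subset $(E\times I)\cup(W\times\{0,1\})$ of $W\times I$. Since $X$ is a neighbourhood retract of a Euclidean space, Tietze's theorem extends this map to a neighbourhood. By compactness of $I$, that neighbourhood contains $U\times I$ for some open $U\supseteq E$. Thus every level set lies in an open set with a motion planner.
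\end{proof}

\section{Loops of configurations}\label{sec:loops}

In this section we fix our conventions on surfaces and describe the tori to which Lemma~\ref{lem:tori} will be applied.

\begin{defn}
By a \emph{surface} we mean the complement of a finite set in a closed connected $2$-manifold, orientable or not. It is \emph{punctured} if the finite set is non-empty. In particular the disc, the annulus and the M\"obius band are taken without boundary.
\end{defn}

The space $C(\Sf,n)$ is a connected smooth manifold, and $F(\Sf,n)\to C(\Sf,n)$ is a regular covering with group $\sym_n$. A loop in $F(\Sf,n)$ consists of $n$ loops in $\Sf$, called its \emph{strands}.

\begin{lem}\label{lem:strands}
If two loops in $F(\Sf,n)$ become homotopic in $C(\Sf,n)$, then they are homotopic in $F(\Sf,n)$ after the strands of one of them are renumbered.
\end{lem}

\begin{proof}
Lift the homotopy, starting at the first loop. It ends at a loop with the same projection as the second, and two such loops differ by a deck transformation.
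\end{proof}

Let $\alpha$ be a two-sided simple closed curve in $\Sf$. Choose disjoint parallel copies $\alpha_1,\dots,\alpha_n\colon S^1\to\Sf$ of it and put
\[
f_\alpha\colon T^n\to F(\Sf,n),\qquad f_\alpha(z_1,\dots,z_n)=(\alpha_1(z_1),\dots,\alpha_n(z_n)).
\]
If $u$ is a loop in $T^n$ whose coordinates have degrees $k_1,\dots,k_n$, then the $i$th strand of $f_\alpha\circ u$ is homotopic to $\alpha^{k_i}$.

\section{Lower bounds}\label{sec:lower}

\begin{thm}\label{thm:lowergeneral}
If $\Sf$ is any surface other than the sphere, the projective plane, the disc, the annulus and the M\"obius band, then
\[\TC(C(\Sf,n))\ge2n.\]
\end{thm}

\begin{proof}
We first find two-sided simple closed curves $\alpha$ and $\beta$ in $\Sf$ such that
\begin{equation}\label{eq:curves}
\alpha^k\text{ is homotopic to }\beta^l\text{ only if }k=l=0.
\end{equation}
Unless $\Sf$ is the Klein bottle, $H_1(\Sf;\Q)$ has dimension at least $2$, and we take two simple closed curves with independent classes. If either is one-sided, we replace it by the boundary of a M\"obius band around it, which doubles its class.

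The Klein bottle is the quotient of $\R^2$ by the group generated by $a(s,t)=(s+1,-t)$ and $b(s,t)=(s,t+1)$. Let $\alpha$ and $\beta$ be the images of $[0,2]\times\{1/4\}$ and $\{0\}\times[0,1]$, which represent $a^2$ and $b$. The translation $a^{2k}$ is central, so it is conjugate to $b^l$ only if it equals $b^l$. This forces $k=l=0$.

Now let $u$ and $v$ be loops in $T^n$ of degrees $(k_1,\dots,k_n)$ and $(l_1,\dots,l_n)$ such that $f_\alpha\circ u$ and $f_\beta\circ v$ are homotopic in $C(\Sf,n)$. By Lemma~\ref{lem:strands} there is a permutation $\sigma$ such that $\alpha^{k_i}$ is homotopic to $\beta^{l_{\sigma(i)}}$ for all $i$. By \eqref{eq:curves} all the degrees vanish, so Lemma~\ref{lem:tori} applies.
\end{proof}

\begin{thm}\label{thm:lowerannulus}
If $\Sf$ is the annulus or the M\"obius band, then
\[\TC(C(\Sf,n))\ge2n-1.\]
\end{thm}

\begin{proof}
Let $\alpha$ be a two-sided simple closed curve of infinite order in $H_1(\Sf;\Z)$: the core of the annulus, or the boundary of a narrower M\"obius band. Let $\pi\colon\C\to\Sf$ be a universal covering, rescaled so as to be injective on $\{|z|\le n\}$. The second torus consists of points orbiting a stationary one:
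\[
g\colon T^{n-1}\to F(\Sf,n),\qquad g(z_2,\dots,z_n)=(\pi(0),\pi(2z_2),\dots,\pi(nz_n)).
\]
Let $u$ and $v=(v_2,\dots,v_n)$ be loops in $T^n$ and $T^{n-1}$ such that $f_\alpha\circ u$ and $g\circ v$ are homotopic in $C(\Sf,n)$. The strands of $g\circ v$ are null-homotopic in $\Sf$. By Lemma~\ref{lem:strands} so are those of $f_\alpha\circ u$, and therefore $u$ is null-homotopic. By the same lemma, $g\circ v$ is then null-homotopic in $F(\Sf,n)$.

Lift the $n$ coordinates of this null-homotopy to $\C$, starting at the loops $0,2v_2,\dots,nv_n$. The lifted points are always distinct, because their projections are. Subtracting the first coordinate from the $j$th gives a null-homotopy of $jv_j$ in $\C\setminus\{0\}$. So every $v_j$ has degree $0$, and Lemma~\ref{lem:tori} applies.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Both proofs in this section use the following evident fact.
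\begin{itemize}
\item[$(*)$] Suppose that a finite list of points of $\R/\Z$ occupies $k$ distinct positions. After a sufficiently small perturbation it occupies at least $k$ positions. If it occupies exactly $k$, then points which coincided still coincide.
\end{itemize}

\begin{thm}\label{thm:uppergeneral}
For a punctured surface $\Sf$ other than the disc,
\[\TC(C(\Sf,n))\le2n.\]
For a closed surface $\Sf$ other than the sphere,
\[\TC(C(\Sf,n))\le2n+2.\]
\end{thm}

\subsection{Decomposition of $C(\Sf,n)$}\label{sec:cells}
Suppose first that $\Sf$ is punctured. It can be obtained from a polygon by deleting the vertices and gluing the sides in pairs. Indeed, the standard polygon of a closed surface has one class of vertices (two for the sphere), and inserting a pair of adjacent sides $cc^{-1}$ adds one more. Sending two vertices to infinity, we identify the polygon without its vertices with the strip $[0,1]\times\R$ minus finitely many boundary points.

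Thus $\Sf$ is the disjoint union of the \emph{vertical lines} $\{s\}\times\R$, for $0<s<1$, and of the image $\Gamma$ of the sides. The components $\Gamma_1,\dots,\Gamma_r$ of $\Gamma$ are copies of $\R$. The first coordinate induces a continuous map $h\colon\Sf\to\R/\Z$ with $h^{-1}(0)=\Gamma$.

For a configuration $x$, let $d(x)$ be the number of vertical lines that meet $x$. The \emph{type} of $x$ records the number of its points on each $\Gamma_j$ and, from left to right, on each occupied vertical line. The configurations of one type form a \emph{cell}. A cell is parametrized by the positions of the occupied lines and the ordered positions of the points on each line and each $\Gamma_j$. It is therefore a product of convex sets of the form $\{t_1<\dots<t_q\}$, and is contractible.

Apply $(*)$ to the list consisting of $0$ and the points $h(z)$ for $z\in x$, which occupies $d(x)+1$ positions. If $x'$ is near $x$, then $d(x')\ge d(x)$. In case of equality, points on a common vertical line stay on a common line, and points on $\Gamma$ stay on $\Gamma$, hence on the same $\Gamma_j$. In other words,
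\begin{equation}\label{eq:cells}
\text{for $x'$ near $x$, either $d(x')>d(x)$ or $x'$ lies in the cell of $x$.}
\end{equation}

Suppose now that $\Sf$ is closed. Fix $o\in\Sf$ and decompose $\Sf\setminus\{o\}$ as above. Define the type of $x\in C(\Sf,n)$ to be that of $x\setminus\{o\}$, so that the cells are again contractible. Let $d(x)$ be the number of occupied vertical lines, \emph{minus one if $o\in x$}. Then \eqref{eq:cells} still holds. The only new case is $o\in x$ and $o\notin x'$. There $x'$ occupies at least as many vertical lines as $x$ does, and so $d(x')>d(x)$.

\subsection{Local motion planners}

\begin{proof}[Proof of Theorem~\ref{thm:uppergeneral}]
Put $D(x,y)=d(x)+d(y)$. By \eqref{eq:cells} the function $D$ is lower semicontinuous, and each level set is a disjoint union of products of two cells, each open in that level set. On such a product there is a motion planner: contract $x$ to a base point of its cell, follow a fixed path to a base point of the other cell, and run the contraction of $y$ backwards. So every level set admits a motion planner.

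The values of $D$ lie in $\{0,\dots,2n\}$ if $\Sf$ is punctured, and in $\{-2,\dots,2n\}$ if $\Sf$ is closed. Lemma~\ref{lem:levels} gives both bounds.
\end{proof}

On the annulus one rule can be saved, because no line has to be singled out.

\begin{thm}\label{thm:upperannulus}
For the annulus $\A$,
\[\TC(C(\A,n))\le2n-1.\]
\end{thm}

\subsection{Decomposition of $C(\A,n)\times C(\A,n)$}\label{sec:decannulus}
Write $\A=\C/\Z$ and let $h\colon\A\to\R/\Z$ be induced by the real part. As in \cite{BRM}, put
\[
D(x,y)=|h(x)\cup h(y)|\in\{1,\dots,2n\}.
\]
This function is lower semicontinuous by $(*)$.

\subsection{The motion planner on the annulus}\label{sec:planannulus}

\begin{proof}[Proof of Theorem~\ref{thm:upperannulus}]
By Lemma~\ref{lem:levels} it is enough to give a rule which is continuous on each level set of $D$.

Order $\C$ lexicographically, comparing real parts first. List the preimages in $\C$ of two configurations $x$ and $y$ as increasing sequences $(z_i)_{i\in\Z}$ and $(w_i)_{i\in\Z}$, so that $z_{i+n}=z_i+1$ and $w_{i+n}=w_i+1$. Let $m$ be the least integer such that
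\[
\re z_i\le\re w_{i+m}\quad\text{for all }i\in\Z.
\]
It exists because, by periodicity, the condition holds for $m\gg0$ and fails for $m\ll0$. The matching $z_i\mapsto w_{i+m}$ does not depend on where the two numberings start. Put
\[
\gamma_i(t)=(1-t)z_i+t\,w_{i+m},\qquad t\in I.
\]
Convex combinations preserve strict lexicographic inequalities. So for each $t$ the sequence $(\gamma_i(t))_{i\in\Z}$ is strictly increasing, and $\gamma_{i+n}(t)=\gamma_i(t)+1$. It therefore projects to exactly $n$ points of $\A$, and we obtain a path from $x$ to $y$ in $C(\A,n)$.

Now perturb $(x,y)$ slightly within its level set, and follow the points $z_i$ and $w_j$. By $(*)$, all equalities among their real parts persist. So do all strict inequalities among their real parts and among their imaginary parts, since by periodicity only finitely many need to be checked. Hence both sequences remain increasing and $m$ does not change. The formula for $\gamma_i(t)$ then shows that the path depends continuously on $(x,y)$.
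\end{proof}

\section{Conclusions}\label{sec:conclusions}

The four bounds together prove Theorem~\ref{thm:main} for all $n\ge1$, for orientable and non-orientable surfaces alike.

The tori of Section~\ref{sec:lower} lie in $F(\Sf,n)$. For any subgroup $G\le\sym_n$, a homotopy in $F(\Sf,n)/G$ projects to one in $C(\Sf,n)$. The same proofs therefore give the lower bounds for the ordered and mixed configuration spaces $F(\Sf,n)/G$, an extension also noted in \cite{BRM}.

We have not narrowed the ranges which Theorem~\ref{thm:main} leaves for closed surfaces and for the M\"obius band.

\end{document}
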